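# Basins of attraction in the age-structured Lotka–Volterra model with a maturation delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perasso and Richard proved that the coexistence equilibrium of a Lotka–Volterra model with invulnerable juvenile prey is globally stable when the maturation delay is below a threshold. Above the threshold a cycle appears, and they conjectured that all positive solutions off this cycle still converge to the equilibrium. We disprove the conjecture for every parameter value above the threshold. We then ask whether it holds for generic initial data. In an explicit parameter region it does not: all the cycles, of which there can be arbitrarily many, attract open sets. For long delays the equilibrium attracts an open dense set except in narrow windows of delays, and we find the exact asymptotic width of these windows. The results on generic behaviour extend to the age-structured PDE in the $L^1$ norm.

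## 1. Introduction

### The model

Let $\mu_0,\beta_0,\gamma_0,\alpha,\delta,\tau>0$. The prey density $x(t,a)$ and the predator density $y(t)$ satisfy

$$
\begin{gathered}
\partial_tx+\partial_ax=-(\mu_0+\gamma_0y\mathbf 1_{a\ge\tau})x,\qquad x(t,0)=\beta_0X(t),\\
y'=(\alpha\gamma_0X-\delta)y,\qquad X(t)=\int_\tau^\infty x(t,a)\,da .
\end{gathered}\tag{1}
$$

Put $b=\beta_0e^{-\mu_0\tau}$. For $t\ge\tau$,

$$X'=bX(t-\tau)-\mu_0X-\gamma_0Xy,\qquad y'=(\alpha\gamma_0X-\delta)y.\tag{2}$$

We assume $R_0=b/\mu_0>1$ and set

$$r=b-\mu_0,\qquad \omega=\sqrt{r\delta},\qquad T_0=2\pi/\omega,\qquad \nu=\tau/T_0 .$$

We treat $b>r>0$ and $\delta,\tau>0$ as independent parameters. The coexistence equilibrium is $(X^*,y^*)=(\delta/(\alpha\gamma_0),\,r/\gamma_0)$.

With $p=\log(X/X^*)$, $q=\log(y/y^*)$ and $G(p)=e^p-1-p$, system (2) becomes

$$p'=b\big(e^{p(t-\tau)-p(t)}-1\big)-rG'(q),\qquad q'=\delta G'(p).\tag{3}$$

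This defines a semiflow $\Phi_t$ on $\mathcal X=C([-\tau,0])\times\mathbb R$, with the equilibrium at $0$. Nonnegative data for (2) with $X\not\equiv0$ and $y>0$ become positive after time $2\tau$ [1], so nothing is lost by working in $\mathcal X$. The *basin* of an invariant set consists of the data whose solutions converge to that set.

### Previous results

The best results known to me are those of Perasso and Richard [1].

* If $\nu\le1$, the equilibrium of (2) is globally asymptotically stable.
* If $\nu>1$, there is a cycle of minimal period $\tau$, and every limit set consists of $\tau$-periodic or constant solutions. The equilibrium attracts a sublevel set of a Lyapunov functional. Some solutions starting arbitrarily near the cycle do not converge to it.
* The equilibrium of (1) is globally asymptotically stable if $\nu<1$, globally attractive if $\nu=1$, and locally stable if $\nu\notin\mathbb N$.

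For $\nu>1$ they leave open whether the cycle attracts any solution not on it. On the basis of simulations they conjecture that all such solutions tend to the equilibrium. I know of no later progress on this question. The recent related work [3] treats a different model, with a constant influx of prey.

One correction is needed. The arXiv version of [1] asserts that there is only one $\tau$-periodic orbit. For $\nu>2$ there are further ones, of minimal period $\tau/k$.

### New results

Let $N$ be the number of integers $k$ with $1\le k<\nu$. Part (a) of the first theorem follows from the argument of [1] with the count corrected. Parts (b) and (c), and Theorems 2–4, are the new results.

**Theorem 1.** *For all parameters:*

*(a) System (3) has exactly $N$ cycles $\Gamma_1,\dots,\Gamma_N$, and $\Gamma_k$ has minimal period $\tau/k$. Every limit set is $\{0\}$ or one of the $\Gamma_k$. The equilibrium is asymptotically stable, and no $\Gamma_k$ is orbitally stable.*

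*(b) The Floquet multiplier $1$ of each $\Gamma_k$ has geometric multiplicity one and algebraic multiplicity two.*

*(c) The basin of each $\Gamma_k$ contains a Lipschitz submanifold of $\mathcal X$ of finite codimension. Hence the conjecture of [1] is false whenever $\nu>1$.*

Call $\Gamma_k$ *semistable* if all its multipliers other than $1$ have modulus less than $1$. Call it *linearly unstable* if some multiplier has modulus greater than $1$.

**Theorem 2.** *(a) If $\Gamma_k$ is semistable, there is a nonempty open set of $z\in\mathcal X$ for which $\operatorname{dist}(\Phi_tz,\Gamma_k)\asymp1/t$ as $t\to\infty$. These solutions have no asymptotic phase: there is no $z'\in\Gamma_k$ with $\Phi_tz-\Phi_tz'\to0$.*

*(b) If $\Gamma_k$ is linearly unstable, its basin is meagre. If all the cycles are linearly unstable, the basin of the equilibrium is open and dense.*

**Theorem 3.** *(a) If $b\tau\le1/6$, all $N$ cycles are semistable.*

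*(b) Fix $r,\delta,\tau$. For all sufficiently large $b$, all $N$ cycles are linearly unstable.*

*(c) Fix $b,r,\delta,k$. Then $\Gamma_k$ is semistable whenever $\nu-k>0$ is sufficiently small.*

*(d) Fix $b,r,\delta$ and $\varepsilon>0$, and put*
$$c_*=\frac14+\frac{r\delta}{b^2}.$$
*For all sufficiently large $\tau$ and every $1\le k\le N$, the cycle $\Gamma_k$ is semistable if $k(\nu-k)\le c_*-\varepsilon$, and linearly unstable if $k(\nu-k)\ge c_*+\varepsilon$.*

Part (a) does not restrict $\delta$, so it allows any value of $\nu$. Thus, for every $\nu>1$, generic convergence to the equilibrium fails for some parameters and holds for others.

In (d), $k(\nu-k)\ge\nu-1$ for $k<N$, so only $\Gamma_N$ can be semistable when $\tau$ is large. For long delays, the basin of the equilibrium is therefore

$$\text{open and dense if }\ \nu-N\ge\frac{c_*+\varepsilon}{N},\qquad\text{not dense if }\ \nu-N\le\frac{c_*-\varepsilon}{N}.$$

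For the PDE let $\mathcal Y=(L^1_+(\mathbb R_+)\setminus\{0\})\times(0,\infty)$, with the norm of $L^1\times\mathbb R$.

**Theorem 4.** *Every solution of (1) in $\mathcal Y$ converges in norm to the coexistence equilibrium or to one of $N$ cycles $\hat\Gamma_k$ corresponding to the $\Gamma_k$. The equilibrium is asymptotically stable for every $\nu$, and globally so if and only if $\nu\le1$.*

*If $\Gamma_k$ is semistable, the basin of $\hat\Gamma_k$ has nonempty interior in $\mathcal Y$. If all $\Gamma_k$ are linearly unstable, the basin of the equilibrium is open and dense in $\mathcal Y$.*

For parameters not covered by Theorem 3, the multipliers are still given by equation (13) below, but I do not locate them.

The instability in Theorem 3(d) is of the modulational kind known for equations with long delay [7, 8]. The general theory in [7] concerns a fixed orbit, and its stability criterion needs a simple trivial multiplier. Here that multiplier is double, and we need uniformity over all amplitudes. The main tools are an inequality for period integrals (Lemma 3) and a moving frame with bounds independent of the orbit and of $r,\delta$ (Lemma 4).

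## 2. Limit sets

We use standard facts on retarded equations [4]. Bounded orbits are precompact. Each $\Phi_t$ is $C^1$, and $D\Phi_t$ is compact for $t\ge\tau$. The map $(t,z)\mapsto\Phi_tz$ is $C^1$ for $t>\tau$.

Put $P=\delta G(p)$, $Q=rG(q)$ and $H=P+Q$. The classical Lotka–Volterra system

$$p'=-rG'(q),\qquad q'=\delta G'(p)\tag{4}$$

conserves $H$. The period $T(E)$ of the orbit $\{H=E\}$ increases strictly from $T_0$ to $\infty$ [5, 6]; see also Lemma 3.

The Lyapunov functional of [1] is, in our variables,

$$L(\varphi,q)=H(\varphi(0),q)+b\delta\int_{-\tau}^0G(\varphi(s))\,ds .$$

Differentiating along (3) gives

$$\frac d{dt}L(\Phi_tz)=-b\delta\,G\big(p(t-\tau)-p(t)\big)\le0.\tag{5}$$

**Proof of Theorem 1(a).** Since $H(p(t),q(t))\le L(z)$, solutions are global and bounded, and $0$ is stable.

By (5), a complete solution in a limit set has $p(t-\tau)=p(t)$ for all $t$. It therefore solves (4), and the first equation of (4) shows that $q$ is also $\tau$-periodic. Conversely, every $\tau$-periodic solution of (4) solves (3). The nonconstant ones are the orbits with $T(E)=\tau/k>T_0$, which gives $N$ cycles.

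A limit set is connected and invariant, so it is $\{0\}$ or a single cycle. Hence $0$ is asymptotically stable, and its basin is open.

Finally, $L$ is convex and $L(0)=0$. So $L(sz_0)<L(z_0)$ for $z_0\in\Gamma_k$ and $0<s<1$. The solution from $sz_0$ therefore converges to one of the other limit sets, and $\Gamma_k$ is not orbitally stable. ∎

The variational equation along a solution of (3) is

$$\xi'=be^{p(t-\tau)-p(t)}\big(\xi(t-\tau)-\xi(t)\big)-re^q\eta,\qquad\eta'=\delta e^p\xi.\tag{6}$$

**Lemma 1.** *$D\Phi_t(z)$ has dense range for all $t\ge0$ and $z\in\mathcal X$.*

*Proof.* By composition we may assume $0<t\le\tau$. Take $\xi\in C^1([t-\tau,t])$ and $\eta(t)\in\mathbb R$ that satisfy the first equation of (6) at the single time $t$. Such pairs are dense, because a uniformly small change of $\xi$ that fixes its endpoint values can give $\xi'(t)$ any value.

The second equation determines $\eta$ on $[0,t]$. The first then determines $\xi$ on $[-\tau,t-\tau]$, and the condition at time $t$ makes $\xi$ continuous at $t-\tau$. This produces a preimage. ∎

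## 3. Period integrals

For $s>0$ let $p_-<0<p_+$ solve $G(p_\pm)=s$. Define

$$\phi(s)=\frac{d}{ds}(p_+-p_-)=\frac1{e^{p_+}-1}+\frac1{1-e^{p_-}},\qquad\psi=\sqrt s\,\phi,\qquad g=\frac{s\psi'}{\psi}.$$

Clearly $\phi'<0$, and $\phi(s)\to1$ as $s\to\infty$.

**Lemma 2.** *The function $\psi$ is analytic on $[0,\infty)$, with $\psi(s)=\sqrt2\,(1+s/6+O(s^2))$. Moreover $0<g(s)<1/2$ for $s>0$.*

*Proof.* The bound $g<1/2$ is equivalent to $\phi'<0$.

Put $2u=p_+-p_-$. The identity $G(p_+)=G(p_-)$ gives $e^{p_\pm}=ue^{\pm u}/\sinh u$. Hence

$$s=u\coth u-1+\log\frac{\sinh u}u=\frac{u^2}2-\frac{u^4}{36}+\cdots,\qquad\psi=\frac1{(\sqrt s)_u}.$$

Since $s$ is even and analytic in $u$, this gives analyticity and the expansion. Differentiating,

$$s_{uu}=\frac1{u^2}-\frac3{\sinh^2u}+\frac{2u\cosh u}{\sinh^3u},$$

$$s_{uuu}=-2\,\frac{(\sinh^2u-u^2)^2+2u^2(u\cosh u-\sinh u)^2}{u^3\sinh^4u}<0 .$$

The function $2ss_{uu}-s_u^2$ vanishes at $u=0$ and has derivative $2ss_{uuu}<0$. So $(\sqrt s)_{uu}<0$, which gives $\psi'>0$. ∎

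Let $\oint$ denote the integral over one period of the orbit $\{H=E\}$ of (4). Define

$$m_j(E)=\oint(P-Q)^j\,dt,\qquad d(E)=\frac{m_0'm_2'-(m_1')^2}{4T^2}.$$

In particular $m_0=T$.

**Lemma 3.** *$T$ is analytic on $[0,\infty)$, with $T(0)=T_0$, $T'>0$, and $T\sim E/\omega^2$ as $E\to\infty$. Moreover*

$$d(E)>0\ \text{ for all }E>0,\qquad 4d(E)=\frac{T(E)}{T_0}-1+O(E^2)\ \text{ as }E\to0.\tag{7}$$

*Proof.* We have $\oint F\,dt=\frac d{dE}\iint_{H\le E}F\,dp\,dq$. With $Y=(P-Q)/E$, this gives

$$m_j=\frac1{\omega^2}\int_0^E(2P-E)^j\,\phi\Big(\frac P\delta\Big)\phi\Big(\frac{E-P}r\Big)dP=\frac{E^j}\omega\int_{-1}^1Y^jW\,dY,$$

where

$$W=\frac{\psi(s_1)\psi(s_2)}{\sqrt{1-Y^2}},\qquad s_1=\frac{E(1+Y)}{2\delta},\qquad s_2=\frac{E(1-Y)}{2r}.$$

In the first integral, rescale $P$ by $E$ and use $\phi\downarrow1$. This gives $T\sim E/\omega^2$. The second integral and Lemma 2 give the other claims about $T$. They also give $m_1'=O(E)$ and $m_2'=T_0E+O(E^2)$, and hence the expansion in (7).

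It remains to prove $d>0$. Write $g_i=g(s_i)$. Since $E\,\partial_EW=(g_1+g_2)W$, for every real $c$ we have

$$m_2'-2cE\,m_1'+c^2E^2m_0'=\frac E\omega\int_{-1}^1\big[2Y(Y-c)+(Y-c)^2(g_1+g_2)\big]W\,dY.$$

The function $(Y-2c)(1-Y^2)W$ vanishes at $Y=\pm1$, and its derivative in $Y$ is

$$\big[1-Y^2+(Y-2c)\big(-Y+(1-Y)g_1-(1+Y)g_2\big)\big]W .$$

Adding this derivative to the integrand turns the bracket into

$$(1-Y)\big(\tfrac12-g_1\big)+(1+Y)\big(\tfrac12-g_2\big)+(1-c)^2g_1+(1+c)^2g_2 .$$

This is positive by Lemma 2. So the quadratic polynomial in $c$ is positive on $\mathbb R$, and its discriminant is negative. ∎

## 4. An auxiliary periodic equation

Along the orbit $\{H=E\}$ of (4), with $T=T(E)$, consider for $\lambda\in\mathbb C$ the equation

$$\xi'=-\frac\lambda T\xi-re^q\eta,\qquad\eta'=\delta e^p\xi.\tag{8}$$

Let $M(\lambda)$ be its monodromy matrix. Then $\det M=e^{-\lambda}$. Put

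$$\Delta(\lambda,E)=e^{\lambda/2}\operatorname{tr}M(\lambda).$$

For $E=0$ we take $p=q=0$ and $T=T_0$, which gives

$$\Delta(\lambda,0)=2\cos\sqrt{4\pi^2-\lambda^2/4}.\tag{9}$$

The function $\Delta$ is analytic on $\mathbb C\times[0,\infty)$. To see this at $E=0$, start the orbit at $(p_0,0)$ and use the analytic coordinate $\epsilon=\operatorname{sgn}(p_0)\sqrt{\delta G(p_0)}$. Then $\Delta$ is analytic in $(\lambda,\epsilon)$. It is even in $\epsilon$, because $\pm\epsilon$ give the same orbit. Hence it is analytic in $E=\epsilon^2$.

Let $R(p)=G(p)/G'(p)=1-p/(e^p-1)$. This function is smooth, with $R(0)=0$ and $R'(0)=1/2$. For $p\neq0$,

$$R'=1-\frac{GG''}{(G')^2}=\frac{e^pG(-p)}{(e^p-1)^2}\in(0,1).$$

For $E>0$, use the time $s=t/T$ and write a dot for $d/ds$. Along the orbit define

$$Y=\frac{P-Q}E,\qquad\chi=R'(p)+R'(q)-1,\qquad B=\lambda\frac{R(p)R(q)}{ET}-\chi .$$

**Lemma 4.** *For $E>0$ and $\lambda\ne0$, the matrix $e^{\lambda/2}M(\lambda)$ is conjugate to the time-one map of*

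$$\dot Z=\lambda KZ,\qquad K=\begin{pmatrix}\frac Y2(1-B)&B\\[2pt]\frac{Y^2}4(2-B)&-\frac Y2(1-B)\end{pmatrix}.\tag{10}$$

*Moreover $|Y|\le1$ and $|B|\le1+|\lambda|$.*

*Proof.* Let $\mathbf f=(p',q')$ be the vector field of (4), and let $\mathbf n=(R(p),R(q))$. Using $G''R=G'(1-R')$, one checks that

$$\det(\mathbf n,\mathbf f)=E,\qquad\mathbf n'-D\mathbf f\,\mathbf n=\chi\mathbf f,\qquad E\,(1,0)=q'\mathbf n-R(q)\mathbf f .$$

Also $q'R(p)=P$, $p'R(q)=-Q$ and $\dot Y=2Tp'q'/E$. Substituting $(\xi,\eta)=e^{-\lambda s/2}(T\theta\,\mathbf f+h\,\mathbf n)$ in (8) therefore gives

$$\dot\theta=\tfrac\lambda2Y\theta+Bh,\qquad\dot h=-\tfrac\lambda2\dot Y\theta-\tfrac\lambda2Yh.\tag{11}$$

The periodic substitution $h=\lambda(j-Y\theta/2)$ turns (11) into (10), with $Z=(\theta,j)$.

Clearly $|Y|\le1$ and $|\chi|\le1$. The rectangle with opposite corners $0$ and $(p,q)$ lies in $\{H\le E\}$, and this region has area $\int_0^ET\le ET(E)$. Hence $|R(p)R(q)|\le|pq|\le ET$. ∎

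**Lemma 5.** *(a) $\Delta(\lambda,E)=2-d(E)\lambda^2+O(\lambda^3)$ as $\lambda\to0$.*

*(b) $\Delta(\lambda,E)\to(2+\lambda)e^{-\lambda/2}$ as $E\to\infty$, locally uniformly in $\lambda$.*

*(c) For each $E>0$, the function $\det(I-M(\lambda))$ has a zero with $\operatorname{Re}\lambda>0$.*

*Proof.* (a) The case $E=0$ follows from (9), so let $E>0$. The integral $\oint F\,dt$ is the flux of $F\mathbf n/H$ through the orbit. The divergence theorem gives

$$E\frac d{dE}\oint F\,dt=\oint(\mathbf n\cdot\nabla F+\chi F)\,dt .$$

We have $\mathbf n\cdot\nabla P=P$ and $\mathbf n\cdot\nabla Q=Q$. Writing $\langle\cdot\rangle$ for the time average, we obtain

$$\langle\chi\rangle=\frac{Em_0'}T,\qquad\langle Y(1+\chi)\rangle=\frac{m_1'}T,\qquad\langle Y^2(2+\chi)\rangle=\frac{m_2'}{ET}.\tag{12}$$

Thus $\det\langle K|_{\lambda=0}\rangle=d(E)$. The time-one map $\tilde M$ of (10) has determinant $1$ and equals $I+\lambda\langle K|_{\lambda=0}\rangle+O(\lambda^2)$. So

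$$2-\Delta=\det(\tilde M-I)=d(E)\lambda^2+O(\lambda^3).$$

(b) Start the orbit at the point with $q=0$ and $p<0$. For a time $T_1<T$ it lies in the quadrant $p,q<0$. There $Q$ increases from $0$ to $E$, with $0<Q'=\omega^2G'(p)G'(q)<\omega^2$. Hence $T_1\ge E/\omega^2$ and

$$E-\omega^2(T-t)\le Q(t)\le\omega^2t\qquad(0\le t\le T_1).$$

Fix $s\in(0,1)$ and let $E\to\infty$. Since $\omega^2T/E\to1$, at time $t=sT$ we get $Q/E\to s$, $p/E\to-(1-s)/\delta$ and $q/E\to-s/r$. As $p\to-\infty$, we have $R(p)/p\to1$ and $R'(p)\to1$. Therefore

$$Y\to1-2s,\qquad B\to\lambda s(1-s)-1 .$$

By the bounds of Lemma 4, $K$ converges in $L^1(0,1)$, locally uniformly in $\lambda$. By Gronwall's inequality, the time-one maps of (10) converge to that of the limit system.

The limit system is equivalent to (11) with these limits in place of $Y$ and $B$. The variables $u_1=\theta-(1-s)h$ and $u_2=\theta+sh$ then satisfy $\dot u_1=-\lambda u_1/2$ and $\dot u_2=\lambda u_2/2$. Returning to $(\theta,j)$, with $Y(0)=1$ and $Y(1)=-1$, we find

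$$\theta(1)=e^{-\lambda/2}\big[(1+\tfrac\lambda2)\theta(0)-\lambda j(0)\big],\qquad\lambda j(1)=e^{\lambda/2}\theta(0)-(1+\tfrac\lambda2)\theta(1).$$

This map has trace $(2+\lambda)e^{-\lambda/2}$.

(c) Put $\kappa=\lambda/T$, $U=\delta e^p$ and $V=re^q$. Let $|\kappa|\to\infty$ in the strip $|\operatorname{Re}\kappa|\le1$. Define the periodic function $w=\sum_{j=1}^4w_j\kappa^{-j}$ by

$$w_1=-U,\qquad w_{j+1}=w_j'-V\sum_{i+l=j}w_iw_l .$$

Then $U-w'+\kappa w+Vw^2=O(\kappa^{-4})$. In the variables $(\xi,\eta-w\xi)$, equation (8) has the matrix

$$\begin{pmatrix}-\kappa-Vw&-V\\O(\kappa^{-4})&Vw\end{pmatrix}.$$

The evolution of its triangular part over a period is bounded in the strip. Hence

$$\det(I-M)=(1-e^{-\kappa T-J})(1-e^J)+O(\kappa^{-4}),\qquad J=\oint Vw\,dt=-\frac{J_1}\kappa+\frac{J_2}{\kappa^2}+O(\kappa^{-3}).$$

Here $J_1=\oint UV\,dt>0$. Since $V=r-p'$ and $U'=Up'$, we also have $J_2=-\oint VU'\,dt=\oint U(p')^2dt>0$.

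Divide by $1-e^J\sim J_1/\kappa$. The zeros of $\det(I-M)$ are then those of a holomorphic function of the form $1-e^{-\kappa T-J}+O(\kappa^{-3})$. By Hurwitz's theorem there are zeros $\kappa_n=2\pi in/T+o(1)$. Taking moduli gives

$$T\operatorname{Re}\kappa_n=-\operatorname{Re}J+O(n^{-3})=\frac{J_2+J_1\operatorname{Re}\kappa_n}{|\kappa_n|^2}+O(n^{-3}).$$

Since $\operatorname{Re}\kappa_n\to0$, the right side is positive for large $n$. ∎

## 5. Floquet multipliers

Let $\Gamma=\Gamma_k$ have energy $E$ and period $T=\tau/k$, and fix $z_0\in\Gamma$. The multipliers are the nonzero eigenvalues of $\mathcal M=D\Phi_T(z_0)$. The operator $\mathcal M^k$ is compact.

We use the classical reduction for a delay that is a multiple of the period [4, Ch. 8]. Along $\Gamma$, the coefficient of the delay term in (6) is the constant $b$. A Floquet solution with multiplier $e^\sigma$ satisfies $\xi(t-\tau)=e^{-k\sigma}\xi(t)$. So it solves (6) exactly when it solves (8) with $\lambda=bT(1-e^{-k\sigma})$. Since

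$$\det(e^\sigma I-M(\lambda))=e^{\sigma-\lambda/2}\big(2\cosh(\sigma+\lambda/2)-\Delta\big),$$

the number $e^\sigma$ is a multiplier if and only if

$$2\cosh(\sigma+\lambda/2)=\Delta(\lambda,E),\qquad\lambda=bT(1-e^{-k\sigma}).\tag{13}$$

The second relation implies

$$\operatorname{sgn}\operatorname{Re}\sigma=\operatorname{sgn}\Big(\operatorname{Re}\lambda-\frac{|\lambda|^2}{2bT}\Big).\tag{14}$$

### Proof of Theorem 1(b)

Eigenvectors for the multiplier $1$ correspond to $T$-periodic solutions of (8) with $\lambda=0$, as in Pyragas control [9]. In (11) such a solution has $h$ constant and $\dot\theta=-\chi h$. By (12), $\langle\chi\rangle>0$, so $h=0$. The eigenspace is therefore spanned by the tangent vector $f_0=\partial_t\Phi_tz_0|_{t=0}$.

By (5), $L-L\circ\Phi_T$ has a minimum at $z_0$. Hence

$$DL(z_0)\,\mathcal M=DL(z_0).\tag{15}$$

We have $DL(z_0)\ne0$, because $L$ is convex and $z_0$ is not a minimum of $L$. Also $DL(z_0)f_0=0$. A left eigenvector for an algebraically simple eigenvalue cannot annihilate the right eigenvector. So the algebraic multiplicity is at least two.

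Suppose it is at least three. The Floquet representation [4, Ch. 8] then gives $T$-periodic functions $\zeta_0=\mathbf f$, $\zeta_1$, $\zeta_2$ such that

$$\zeta_0,\qquad t\zeta_0+\zeta_1,\qquad\tfrac12t^2\zeta_0+t\zeta_1+\zeta_2$$

solve (6). These are the first three Taylor coefficients in $\epsilon$ of $e^{\epsilon t}(\zeta_0+\epsilon\zeta_1+\epsilon^2\zeta_2)$. With $\sigma=\epsilon T$ and $\lambda$ as in (13), this function therefore solves (8) up to $O(\sigma^3)$.

It follows that $e^\sigma I-M(\lambda)$ maps a vector close to $\mathbf f(0)\ne0$ to $O(\sigma^3)$. So its determinant is $O(\sigma^3)$. But by Lemma 5(a) the determinant is

$$\big[(1+b\tau/2)^2+(b\tau)^2d(E)\big]\sigma^2+O(\sigma^3),$$

and $d(E)>0$. This is a contradiction. ∎

### Proof of Theorem 3(a)

Suppose $\Lambda=e^\sigma\ne1$ is a multiplier with $|\Lambda|\ge1$. Then $\lambda\ne0$, since $1$ is the only eigenvalue of $M(0)$. Also

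$$|\lambda|=bT|1-\Lambda^{-k}|\le b\tau|1-\Lambda^{-1}|\le\tfrac16|1-\Lambda^{-1}|\le\tfrac13 .$$

By Lemma 4, the maximum row sum norm of $K$ is at most $2+\frac32|\lambda|\le\frac52$. The number $\Lambda$ is an eigenvalue of the time-one map of $\dot Z=\lambda(K-\frac12I)Z$. Therefore

$$|\Lambda-1|\le e^{3|\lambda|}-1<6|\lambda|\le|1-\Lambda^{-1}|\le|\Lambda-1|,$$

a contradiction. ∎

### Proof of Theorem 3(b)

The numbers $N,E,T$ and the function $\Delta$ do not depend on $b$. In (13) take $\sigma=-k^{-1}\log(1-\lambda/(bT))$. As $b\to\infty$, this tends to $0$ locally uniformly in $\lambda$.

The limit equation is $2\cosh(\lambda/2)=\Delta$, that is, $\det(I-M(\lambda))=0$. It does not hold identically, by Lemma 5(a). It has a root with positive real part, by Lemma 5(c). By Hurwitz's theorem, (13) has roots converging to that root, and (14) gives $\operatorname{Re}\sigma>0$ for large $b$. ∎

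### Small amplitudes and long delays

**Proposition 6.** *Fix $b,r,\delta$. Consider a sequence of pairs $(E,k)$, and the cycles of energy $E$ for the delays $\tau=kT(E)$. All but finitely many of these cycles are*

1. *linearly unstable, if $E\to\infty$;*
2. *linearly unstable, if $E\to E_\infty\in[0,\infty)$, $k\to\infty$ and $\liminf4k^2d(E)>c_*$;*
3. *semistable, if $E\to0$ and $\limsup4k^2d(E)<c_*$.*

*Proof. Case 1.* Here $bT\to\infty$, and we argue as for Theorem 3(b). By Lemma 5(b), the limit equation is $e^\lambda=1+\lambda$.

This equation has infinitely many roots. Otherwise Hadamard's theorem would make $e^\lambda-1-\lambda$ a polynomial times an exponential. Roots with $\operatorname{Re}\lambda\le0$ satisfy $|1+\lambda|\le1$, so there are only finitely many of those. Hence some root has positive real part, and Hurwitz's theorem and (14) apply.

*Local form of (13).* The entire function $\zeta\mapsto2\cos\sqrt\zeta$ is invertible near $0$. By Lemma 5(a), for bounded $E$ and small $\lambda$ we can write

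$$\Delta=2\cos\sqrt{\lambda^2\Theta(\lambda,E)},$$

where $\Theta$ is analytic and $\Theta(0,E)=d(E)$. By (9), $\Theta(\lambda,0)=\lambda^2/(256\pi^2)+O(\lambda^4)$.

Near $(0,0)$ we have $\Theta=\Theta(0,E)+\Theta(\lambda,0)+O(E|\lambda|)$, and $d(E)\asymp E$ by Lemma 3. Therefore

$$\Theta=d(E)\,(1+O(\lambda))+\frac{\lambda^2}{256\pi^2}\,(1+O(\lambda^2)).\tag{16}$$

For small $\sigma$ and $\lambda$, the first equation of (13) is equivalent to

$$\sigma=-\lambda\big(\tfrac12+iS\big)\quad\text{for some }S\text{ with }S^2=\Theta(\lambda,E).\tag{17}$$

Writing $\lambda=\lambda_1+i\lambda_2$, we then have

$$\operatorname{Re}\sigma=\lambda_2\operatorname{Re}S-\lambda_1\big(\tfrac12-\operatorname{Im}S\big).\tag{18}$$

We shall also use the identity

$$\frac{c_*}4=\frac1{16}+\Big(\frac\pi{bT_0}\Big)^2.\tag{19}$$

*Case 2.* Put $\lambda=\zeta/k$ and $k\sigma=-2\pi i-\log(1-\zeta/(b\tau))$. Then the second equation of (13) holds. Let

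$$\zeta_\infty=\frac{2\pi i}{\frac12+i\sqrt{d(E_\infty)}}.$$

On a small fixed disc about $\zeta_\infty$, we eventually have $\operatorname{Re}\Theta(\zeta/k,E)>0$. For $E_\infty>0$ this follows from $d(E_\infty)>0$. For $E_\infty=0$, where $\zeta_\infty=4\pi i$, it follows from (16) and $\liminf k^2d>1/16$.

Let $S$ be the principal square root of $\Theta$. It is holomorphic on the disc and tends uniformly to $\sqrt{d(E_\infty)}$. Equation (17) becomes

$$\zeta\big(\tfrac12+iS\big)=2\pi i+\log\big(1-\zeta/(b\tau)\big).$$

By Hurwitz's theorem it has roots $\zeta\to\zeta_\infty$.

If $E_\infty>0$, then $\operatorname{Re}\zeta_\infty>0$. So $\lambda_1$ is positive and of order $1/k$, while $|\lambda|^2=O(k^{-2})$. By (14), $\operatorname{Re}\sigma>0$.

If $E_\infty=0$, then $k\lambda\to4\pi i$ and $S\to0$. By (16), $k^2S^2=(k^2d-\frac1{16})(1+o(1))$. Hence (19) gives

$$\liminf k\operatorname{Re}S>\frac\pi{bT_0}.$$

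Suppose $\operatorname{Re}\sigma\le0$ along a subsequence. Then (18) and (14) give

$$\lambda_2\operatorname{Re}S\le\lambda_1\big(\tfrac12-\operatorname{Im}S\big)\le(1+o(1))\frac{\lambda_2^2}{4bT_0}.$$

So $k\operatorname{Re}S\le\pi/(bT_0)+o(1)$, a contradiction.

*Case 3.* Suppose that along a subsequence (13) has roots $\sigma\ne0$ with $\operatorname{Re}\sigma\ge0$ and $|\operatorname{Im}\sigma|\le\pi$. Then $|\lambda-bT|\le bT$. So $\lambda$ is bounded, and (13) shows that $\sigma$ is bounded.

Let $(\bar\sigma,\bar\lambda)$ be a limit point. Then $e^{\bar\sigma}$ is a multiplier of (8) with $E=0$ and $\lambda=\bar\lambda$. The characteristic exponents $\varsigma$ of that constant coefficient system satisfy

$$\varsigma+\omega^2/\varsigma=-\bar\lambda/T_0 .$$

If $\bar\lambda\ne0$, then $\operatorname{Re}\bar\lambda>0$, which forces $\operatorname{Re}\varsigma<0$. This contradicts $\operatorname{Re}\bar\sigma\ge0$. Thus $\lambda\to0$, and then $\sigma\to0$. So (17) holds, with $S\to0$ and $\lambda\ne0$.

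By (14) and (18),

$$\lambda_1\ge\frac{|\lambda|^2}{2bT}>0,\qquad\lambda_2\operatorname{Re}S\ge\lambda_1\big(\tfrac12+o(1)\big).$$

Hence $\lambda_1=o(|\lambda_2|)$ and

$$\liminf\frac{|\operatorname{Re}S|}{|\lambda_2|}\ge\frac1{4bT_0}.\tag{20}$$

By (13), the number

$$k\sigma+\log\Big(1-\frac\lambda{bT}\Big)=-\lambda\Big(\frac k2+\frac1{bT_0}\Big)(1+o(1))$$

lies in $2\pi i\mathbb Z$. It is nonzero, so its modulus is at least $2\pi$. Since $\lambda\to0$, this forces $k\to\infty$ and $\liminf k|\lambda_2|\ge4\pi$. Therefore $\limsup d/\lambda_2^2<c_*/(64\pi^2)$.

By (16), a subsequence of $S^2/\lambda_2^2$ now converges to a real number smaller than

$$\frac{c_*}{64\pi^2}-\frac1{256\pi^2}=\frac1{(4bT_0)^2}.$$

This contradicts (20). ∎

### Proof of Theorem 3(c) and (d)

We have $k(\nu-k)=k^2(T/T_0-1)$. By Lemma 3, its ratio to $4k^2d(E)$ tends to $1$ as $E\to0$, uniformly in $k$. Part (c) is Case 3 with $k$ fixed.

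If (d) were false, there would be a sequence of counterexamples with $\tau\to\infty$, all of one of the following two kinds.

* They satisfy $k(\nu-k)\le c_*-\varepsilon$. Then $k\to\infty$ and $E\to0$, so Case 3 applies.
* They satisfy $k(\nu-k)\ge c_*+\varepsilon$. Pass to a subsequence with $E\to E_\infty\in[0,\infty]$. If $E_\infty=\infty$, Case 1 applies. Otherwise $k\to\infty$ and Case 2 applies, because $k^2d\to\infty$ when $E_\infty>0$.

Each alternative gives a contradiction. ∎

## 6. From multipliers to basins

The hyperplane $\Sigma=\{(\varphi,q)\in\mathcal X:q=0\}$ meets $\Gamma=\Gamma_k$ transversally in two points $z_0$ and $\bar z_0$. By the implicit function theorem, there is a $C^1$ function $\mathfrak t$ on an open neighbourhood $\mathcal N\subset\mathcal X$ of $z_0$ such that

$$\mathfrak t(z_0)=2\tau,\qquad\Pi(z):=\Phi_{\mathfrak t(z)}z\in\Sigma .$$

The derivative $D\Pi(z)$ is $D\Phi_{\mathfrak t(z)}(z)$ followed by a projection onto $\Sigma$.

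Let $A=D\Pi(z_0)|_\Sigma$. This compact operator is conjugate to the operator induced by $\mathcal M^{2k}$ on $\mathcal X/\mathbb Rf_0$. On small balls of $\Sigma$, the remainder $\Pi(z_0+v)-z_0-Av$ has arbitrarily small Lipschitz constant.

### Proof of Theorem 1(c)

We use the standard Lyapunov–Perron construction. Choose $\rho\in(0,1)$ such that $A$ has no spectrum of modulus $\rho$. Let $\pi_\rho$ be the spectral projection for the spectrum of smaller modulus. Its range $\Sigma_\rho$ has finite codimension.

Let $\mathcal S$ be the Banach space of sequences $(v_n)_{n\ge0}$ in $\Sigma$ with $\sup_n\rho^{-n}\|v_n\|<\infty$. The map

$$(v_n)\mapsto\big(\pi_\rho v_0,\ (v_{n+1}-Av_n)_{n\ge0}\big)$$

is an isomorphism from $\mathcal S$ onto $\Sigma_\rho\times\mathcal S$. Its inverse is obtained by summing forwards on $\Sigma_\rho$ and backwards on the spectral complement.

By the contraction principle, each small $u\in\Sigma_\rho$ determines a $\Pi$-orbit $z_0+v_n$ with $(v_n)\in\mathcal S$ and $\pi_\rho v_0=u$. The dependence on $u$ is Lipschitz. The points $z_0+v_0$ form a Lipschitz graph over a ball of $\Sigma_\rho$, and this graph lies in the basin of $\Gamma$. ∎

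### Proof of Theorem 2(a)

*Coordinates.* By Theorem 1(b), the generalized eigenspace of $\mathcal M$ for $1$ meets $\Sigma$ in a line $\mathbb Rv$, and

$$\mathcal M^kv=v-cf_0\quad\text{for some }c\ne0.\tag{21}$$

Since $\Gamma$ is semistable, $1$ is a simple eigenvalue of $A$ with eigenvector $v$. The rest of the spectrum of $A$ lies in the open unit disc.

By (15), $l=DL(z_0)|_\Sigma$ is a nonzero left eigenvector of $A$ for $1$. Normalize $v$ so that $l(v)=1$. Choose an equivalent norm with $\|A|_{\ker l}\|\le\rho<1$. Then

$$\ell=L(z)-L(z_0),\qquad w=z-z_0-l(z-z_0)v\in\ker l$$

are $C^1$ coordinates on $\Sigma$ near $z_0$.

The map sending $z$ to $p(\cdot-\tau)-p(\cdot)\in C([0,3\tau])$ is $C^1$ and vanishes at $z_0$. So by (5), the image $(\ell_+,w_+)$ of $(\ell,w)$ under $\Pi$ satisfies

$$0\le\ell-\ell_+\le C(|\ell|+\|w\|)^2,\qquad\|w_+\|\le\rho\|w\|+o(|\ell|+\|w\|).\tag{22}$$

*An invariant cone.* For small $\epsilon$, (22) shows that $\Pi$ maps

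$$\mathcal C=\{\|w\|<\ell<\epsilon\}$$

into itself. The set $\mathcal U=\Pi^{-1}(\mathcal C)$ is open in $\mathcal X$ and contains $\mathcal C$.

For $z\in\mathcal U$, all iterates $z_n=\Pi^nz$ with $n\ge1$ stay within $O(\epsilon)$ of $z_0$. By Theorem 1(a), if $\epsilon$ is small, the limit set of $z$ is $\Gamma$. In particular the coordinates $(\ell_n,w_n)$ of $z_n$ tend to $0$.

*The rate.* By (22), $\ell_{n+1}/\ell_n\to1$ and

$$\frac{\|w_{n+1}\|}{\ell_{n+1}}\le\rho\frac{\|w_n\|}{\ell_n}+o(1).$$

So $w_n=o(\ell_n)$, and $z_n-z_0=\ell_nv+o(\ell_n)$.

Let $(\bar p,\bar q)$ be the periodic solution from $z_0$. By (21), the solution from $z_n$ satisfies

$$p(t-\tau)-p(t)=c\,\ell_n\,\bar p'(t)+o(\ell_n)$$

uniformly on $[0,3\tau]$. Now (5) gives

$$\ell_n-\ell_{n+1}=(C_1+o(1))\ell_n^2,\qquad C_1=\tfrac12b\delta c^2\int_0^{2\tau}(\bar p')^2\,dt>0 .$$

Hence $\ell_n\sim1/(C_1n)$. Lipschitz dependence on the data gives $\operatorname{dist}(\Phi_tz,\Gamma)=O(1/t)$. The matching lower bound holds because $L$ is Lipschitz near $\Gamma$ and monotone along the orbit.

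*The phase.* Write $z_n=\Phi_{t_n}z$. By (21), $D\mathfrak t(z_0)v=2c$. So

$$t_{n+1}-t_n-2\tau\sim\frac{2c}{C_1n}.$$

These increments tend to zero and their sum diverges. Thus $t_n$ has no limit modulo $T$.

If $\Phi_tz-\Phi_tz'\to0$ for some $z'\in\Gamma$, then $\Phi_{t_n}z'\to z_0$, and $t_n$ would converge modulo $T$. So there is no asymptotic phase. ∎

### Proof of Theorem 2(b)

We combine a standard cone argument with Lemma 1. The use of dense range to pass from local to global stable sets follows Henry [10].

Split $\Sigma=\Sigma_u\oplus\Sigma_c$, where $\Sigma_u\ne\{0\}$ corresponds to the spectrum of $A$ outside the closed unit disc. Choose a norm $\|v\|=\max(\|v_u\|,\|v_c\|)$ and numbers $1<\rho_1<\rho_2$ such that

$$\|Av_c\|\le\rho_1\|v_c\|,\qquad\|Av_u\|\ge\rho_2\|v_u\|.$$

Choose a small closed ball $\mathcal B\subset\Sigma\cap\mathcal N$ about $z_0$ with two properties. On $\mathcal B$ the remainder has Lipschitz constant $\epsilon<(\rho_2-\rho_1)/2$, and $\Pi(\mathcal B)$ is bounded away from $\bar z_0$. Let $\mathcal K$ be the closed set of points of $\mathcal B$ whose iterates all lie in $\mathcal B$.

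The difference $v$ of any two points of $\mathcal K$ satisfies

$$\|v_u\|\le\|v_c\|.\tag{23}$$

Otherwise the opposite strict inequality would persist under iteration, and $\|v_u\|$ would grow by a factor of at least $\rho_2-\epsilon>1$ at each step.

Let $z$ be in the basin of $\Gamma$. There are arbitrarily large rational $t$ with $\Phi_tz\in\mathcal N$ and $\Pi\Phi_tz\in\mathcal B$. Late intersections of the orbit with $\Sigma$ are arbitrarily close to $\{z_0,\bar z_0\}$. So a late intersection that lies in $\Pi(\mathcal B)$ also lies in $\mathcal B$. The basin is therefore covered by the countably many locally closed sets

$$\mathcal Z_t=\{z:\ \Phi_tz\in\mathcal N,\ \Pi\Phi_tz\in\mathcal K\},\qquad t\in\mathbb Q_+ .$$

If $\mathcal Z_t$ had an interior point, the range of $D(\Pi\circ\Phi_t)$ at that point would lie in the closed cone (23). But this range is dense in $\Sigma$, by Lemma 1. So each $\mathcal Z_t$ is nowhere dense, and the basin is meagre.

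The last assertion of the theorem follows from Theorem 1(a) and Baire's theorem. ∎

## 7. The PDE: proof of Theorem 4

System (1) generates a continuous global semiflow on nonnegative data, given by integration along characteristics [2].

*From (1) to (3).* For data in $\mathcal Y$ we have $X(t)>0$ for $t\ge\tau$. The history of $X$ on $[\tau,2\tau]$ and the value $y(2\tau)$ therefore define a continuous map $\mathcal R:\mathcal Y\to\mathcal X$. From time $2\tau$ on, $(X,y)$ follows the solution of (3) that starts at the image point.

A positive periodic or constant solution $(X,y)$ of (2) lifts to the solution of (1) given by

$$x(t,a)=\beta_0X(t-a)\exp\Big(-\mu_0a-\gamma_0\int_{t-(a-\tau)_+}^ty(s)\,ds\Big).$$

Indeed, $X$ and $\int_\tau^\infty x\,da$ are both bounded solutions on $\mathbb R$ of $Z'=bX(t-\tau)-(\mu_0+\gamma_0y)Z$, so they coincide. This lift defines the equilibrium and the cycles $\hat\Gamma_k$.

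*Convergence and stability.* For two solutions of (1) and $t\ge s$, integration along characteristics gives

$$
\begin{aligned}
\|x(t)-\tilde x(t)\|_1\le{}&e^{-\mu_0(t-s)}\|x(s)-\tilde x(s)\|_1\\
&+\int_s^te^{-\mu_0(t-t')}\big(\beta_0|X-\tilde X|+\gamma_0\tilde X|y-\tilde y|\big)(t')\,dt'.
\end{aligned}\tag{24}
$$

Comparison with the zero solution shows that $\|x(t)\|_1$ is bounded.

Apply (24) on $[s,s+h]$. As comparison solution take the lift of the solution in the limit set that is nearest at time $s$. For fixed $h$, the integral tends to $0$ as $s\to\infty$, and the first term is $O(e^{-\mu_0h})$. Letting $h\to\infty$ proves convergence in norm. The basins in $\mathcal Y$ are thus the preimages under $\mathcal R$ of the basins in $\mathcal X$.

For data near the equilibrium, $(X,y)$ stays near $(X^*,y^*)$. On $[0,2\tau]$ this follows from continuous dependence, and afterwards from Theorem 1(a). Then (24) gives stability in $L^1\times\mathbb R$. The basin of the equilibrium is open, and it is all of $\mathcal Y$ exactly when $N=0$, that is, when $\nu\le1$.

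*From (3) to (1).* Let $\varpi$ be a probability density on $(\tau,\infty)$. Define a continuous map $I_\varpi:\mathcal X\to\mathcal Y$ by $I_\varpi(\varphi,q)=(x_0,y^*e^q)$, where

$$x_0(a)=\begin{cases}\beta_0e^{-\mu_0a}X^*e^{\varphi(-a)},&a<\tau,\\X^*e^{\varphi(0)}\varpi(a),&a>\tau.\end{cases}$$

For $0<t<\tau$, the flux into the adult class is $e^{-\mu_0t}x_0(\tau-t)=bX^*e^{\varphi(t-\tau)}$. Hence $\mathcal R\circ I_\varpi=\Phi_{2\tau}$.

Suppose $\Gamma_k$ is semistable. The open set $\mathcal U$ of Section 6 contains $\Pi^2(\mathcal C)$, so it meets the range of $\Phi_{2\tau}$. Thus $\mathcal R^{-1}(\mathcal U)$ is a nonempty open subset of the basin of $\hat\Gamma_k$.

Suppose instead that all cycles are linearly unstable. Each $I_\varpi$ maps the dense basin of $0$ into the basin of the equilibrium of (1). The closure of the latter basin therefore contains the range of every $I_\varpi$.

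These ranges together contain all data for which $x_0$ is positive and continuous on $[0,\tau]$ and satisfies $x_0(0)=\beta_0\int_\tau^\infty x_0$. Such data are dense in $\mathcal Y$. ∎

## References

1. A. Perasso and Q. Richard, *Asymptotic behavior of age-structured and delayed Lotka–Volterra models*, SIAM J. Math. Anal. 52 (2020); arXiv:1905.02770.
2. A. Perasso and Q. Richard, *Implication of age-structure on the dynamics of Lotka Volterra equations*, Differential Integral Equations 32 (2019), 91–120.
3. S. Girel and Q. Richard, *Competitive exclusion and coexistence in a model with age-structured resource*, arXiv:2607.11247.
4. J. K. Hale and S. M. Verduyn Lunel, *Introduction to Functional Differential Equations*, Springer, 1993.
5. F. Rothe, *The periods of the Volterra–Lotka system*, J. Reine Angew. Math. 355 (1985), 129–138.
6. J. Waldvogel, *The period in the Lotka–Volterra system is monotonic*, J. Math. Anal. Appl. 114 (1986), 178–184.
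7. J. Sieber, M. Wolfrum, M. Lichtner and S. Yanchuk, *On the stability of periodic orbits in delay equations with large delay*, Discrete Contin. Dyn. Syst. 33 (2013); arXiv:1101.1197.
8. M. Wolfrum and S. Yanchuk, *Eckhaus instability in systems with large delay*, Phys. Rev. Lett. 96 (2006), 220201.
9. B. de Wolff and I. Schneider, *Geometric invariance of determining and resonating centers: odd- and any-number limitations of Pyragas control*, Chaos 31 (2021); arXiv:2103.09168.
10. D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Mathematics 840, Springer, 1981.
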